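\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\CC}{{\mathbb C}} \nc{\Z}{{\mathbb Z}} \nc{\D}{{\mathbb D}}
\nc{\g}{{\mathfrak g}} \nc{\n}{{\mathfrak n}}
\nc{\fu}{{\mathfrak u}} \nc{\fb}{{\mathfrak b}} \nc{\U}{{\mathbf U}}
\nc{\CN}{{\mathcal N}} \nc{\tN}{\widetilde{\mathcal N}}
\nc{\CB}{{\mathcal B}} \nc{\CL}{{\mathcal L}} \nc{\CO}{{\mathcal O}}
\nc{\sS}{{\mathsf S}} \nc{\sE}{{\mathsf E}} \nc{\sT}{{\mathsf T}}
\nc{\sD}{{\mathsf D}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Ext}{\operatorname{Ext}^{\bullet}}
\nc{\Exts}{\operatorname{Ext}^{\frac\infty2+\bullet}}
\nc{\Ker}{\operatorname{Ker}} \nc{\Coker}{\operatorname{Coker}}
\nc{\hgt}{\operatorname{ht}} \nc{\ch}{\operatorname{ch}}
\nc{\umod}{\fu\text{-mod}}
\nc{\ten}{\otimes} \nc{\map}{\longrightarrow}
\nc{\ssn}{\subsection{}} \nc{\sssn}{\subsubsection{}}
\nc{\Lemma}{{\bf Lemma:}\ } \nc{\Theorem}{{\bf Theorem:}\ }
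\nc{\Prop}{{\bf Proposition:}\ } \nc{\Cor}{{\bf Corollary:}\ }
\nc{\Def}{{\bf Definition:}\ }
\nc{\dok}{\smallskip\noindent{\bf Proof.}\ }

\title[Semiinfinite cohomology via Koszul complexes]{Semiinfinite
cohomology of contragradient Weyl modules via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This note gives a short proof of the main theorem of Arkhipov's paper
\cite{Ar3}. Let $\g=\n^-\oplus{\mathfrak h}\oplus\n^+$ be a complex
semisimple Lie algebra with weight lattice $X$ and positive roots $R^+$,
and put $d=\sharp(R^+)$. Let $\ell$ be an odd integer that exceeds the
Coxeter number of every simple factor of $\g$ and is prime to $3$ if a
factor of type $G_2$ occurs. Write $\fu$ for the small quantum group at
a primitive $\ell$-th root of unity.

Ginzburg and Kumar \cite{GK} identified the algebra
$A=\Ext_\fu(\CC,\CC)$ with the algebra of functions on the nilpotent
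cone $\CN\subset\g$. Feigin conjectured, and Arkhipov proved in
\cite{Ar2}, that the semiinfinite cohomology of the trivial module is
the local cohomology $H^d_{\n^+}(\CN,\CO_\CN)$.

To pass to other coefficients, let $p:\tN\to\CB$ be the cotangent bundle
of the flag variety and $\mu:\tN\to\CN$ the Springer resolution. For a
dominant weight $\lambda$, let $\CL(\lambda)$ be the line bundle on
$\CB$ whose sections form the simple $\g$-module of highest weight
$\lambda$, and let $\D W(\ell\lambda)$ be the contragradient Weyl module
of highest weight $\ell\lambda$. The result is the generalized Feigin
conjecture.

\medskip\noindent
\Theorem {\it There is an isomorphism
$$
\Exts_\fu(\CC,\D W(\ell\lambda))\cong
H^d_{\mu^{-1}(\n^+)}(\tN,p^*\CL(\lambda))
$$
of modules over both $A=H^0(\tN,\CO_{\tN})$ and $U(\g)$. It matches
cohomological degree $2k+d$ on the left with degree $k$ for the
$\CC^*$-action on the right.}
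\medskip

This statement first appeared, with a sketch of an argument, in
\cite{Ar2}. The proof in \cite{Ar3} is for prime
$\ell$.\footnote{The final theorem of Section 3 of \cite{Ar3} has $H^0$
in place of $H^d$. The introduction there has $H^d$, which is the only
nonzero local cohomology group; see Lemma~\ref{geom}.} It uses a complex
of quasi-Verma modules, whose exactness comes from Kempf's Cousin complex
in characteristic $\ell$. Later Bezrukavnikov \cite{B} and Bezrukavnikov
and Positselski \cite{BP} described semiinfinite cohomology by morphisms
through a subcategory. On this basis \cite[\S6]{BP} sketches a
generalization of the Feigin conjecture, using the derived equivalences
of \cite{ABG} and \cite{BL}.

Our proof needs neither these constructions nor the case $\lambda=0$,
and $\ell$ need not be prime. Its only serious inputs are the facts on
{\em ordinary} cohomology listed in Theorem~\ref{known}. The idea is as
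follows. The subvariety $\n^+\subset\CN$ is cut out by $d$ classes
$x_1,\ldots,x_d\in A$. Starting from the trivial module, take successive
cones of $x_1^n,\ldots,x_d^n$ to obtain a complex $K_n$. Then, for
$M=\D W(\ell\lambda)$,
$$
\Exts_\fu(\CC,M)=\varinjlim\Exts_\fu(K_n,M)=\varinjlim\Ext_\fu(K_n,M).
$$
Both equalities are estimates on weights, and the last limit is the
Koszul presentation of local cohomology. No comparison of the two
$\g$-actions is required, because this $A$-module admits only one
compatible $\g$-action.

\ssn The second section contains the definitions, the facts we quote,
and the uniqueness of the $\g$-action. In the third section we build the
complexes $K_n$ and prove the theorem. The fourth section records two
by-products.

\subsection{Sources of the ideas.} The injective model in
Lemma~\ref{model} is due to Voronov \cite{V} and Arkhipov \cite{Ar1}.
That semiinfinite cohomology is a kind of cohomology with supports,
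computed by a limit of ordinary Ext groups, is the point of view of
\cite{B} and \cite{BP}. These are the closest earlier works. In
particular, Proposition~\ref{step2} is a direct form of the link between
cohomological support and finite projective dimension over a Borel
subalgebra used in \cite[\S6]{BP}. A direct system given by
multiplication by the $x_i$ already occurs in \cite{Ar2}. Cones of
cohomology classes go back to Carlson \cite{C}, and their use in
constructing local cohomology is standard; see \cite{Gr} and \cite{BIK}.
What this note adds is the direct comparison by means of these cones,
together with Proposition~\ref{rigid}.

\section{Small quantum groups.}

\subsection{Quantum groups at roots of unity.} We use the standard facts
from \cite{L}. The algebra $\fu=\fu^-\ten\fu^0\ten\fu^+$ is a finite
dimensional normal Hopf subalgebra of Lusztig's quantum group $\U$, and
$\U/\!/\fu=U(\g)$. It has Hopf subalgebras $\fb^\pm=\fu^0\fu^\pm$. As for
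any finite dimensional Hopf algebra, projective and injective modules
over $\fu$ or $\fb^\pm$ are the same.

All modules are $X$-graded, and $\fu^0$ acts in weight $\nu$ by the
character attached to $\nu\in X/\ell X$. We write $\umod$ for the
category of finite dimensional modules and $\sD$ for its bounded derived
category. Up to shifts of the grading by $\ell X$, there are finitely
many simple modules. The spaces $\Hom_\fu$ and $\Ext_\fu$ are graded by
$\ell X$; a map of weight $\nu$ adds $\nu$ to all weights. The word
{\em bigraded} refers to cohomological degree and weight.

Let $\hgt$ be the linear function on $X$ equal to $1$ on simple roots.
Call a bigraded space or a complex {\em concave} (resp.\ {\em convex}) if
for every $c$ the sum of all its components of height $\ge c$ (resp.\
$\le c$), over all cohomological degrees, is finite dimensional. Concavity
passes to subquotients and tensor products, and the graded dual $C^*$ of
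a convex complex $C$ is concave. If $C$ is convex and $C'$ is concave,
then the complex of graded linear maps from $C$ to $C'$ is $C'\ten C^*$.
Hence $\Hom_\fu(C,C')$ is concave.

\subsection{Cohomology of small quantum groups.} Fix a dominant weight
$\lambda$ and put
$$
\CL=p^*\CL(\lambda),\qquad \Gamma=H^0(\tN,\CL),\qquad Z=\mu^{-1}(\n^+).
$$
We regrade all geometric objects: a function, section or local cohomology
class of $\CC^*$-degree $k$ and weight $\nu$ receives the bidegree
$(2k,\ell\nu)$. Thus $\Gamma$ lives in degrees $\ge0$. The following
results are quoted from the literature. (They are usually stated for
simple $\g$; the K\"unneth formula gives the semisimple case.)

\sssn\label{known}\Theorem
\begin{itemize}
\item[(i)] \cite{GK} There is a $\g$-equivariant isomorphism of bigraded
algebras $A=\Ext_\fu(\CC,\CC)\cong H^0(\CN,\CO_\CN)$.
\item[(ii)] \cite[Theorem 1.2.4]{BNPP}, \cite[Corollary 6.5]{MPSW} For
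every $L\in\umod$ the $A$-module $\Ext_\fu(\CC,L)$ is finitely generated.
\item[(iii)] \cite[Theorem 2.4]{Br} $H^j(\tN,\CL)=0$ for $j>0$.
\item[(iv)] \cite{GK} $\Ext_\fu(\CC,\D W(\ell\lambda))\cong\Gamma$ as
bigraded $A$-modules.\qed
\end{itemize}

Part (iv), which is also the starting point of \cite{Ar3}, is the quantum
version of \cite[3.7]{AJ}; compare \cite{Os}. The induction spectral
sequence of \cite{GK} starts from $H^\bullet(\tN,\CL)$ and collapses by
(iii). The resulting isomorphism is induced by restriction to a Borel
subalgebra, so it respects products and weights.

\subsection{Semiinfinite cohomology of small quantum groups.} Let
$M\in\umod$. Choose a convex complex $P_\uparrow$ of $\fu^+$-projective
$\fu$-modules quasiisomorphic to $\CC$, and a concave complex
$P_\downarrow$ of $\fu^-$-projective $\fu$-modules quasiisomorphic to
$M$. The reduced bar resolutions relative to $\fb^-$ and $\fb^+$,
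respectively, are examples. Our argument applies to any choice.

\sssn\Def
$\Exts_\fu(\CC,M)=H^\bullet(\Hom_\fu(P_\uparrow,P_\downarrow))$.

\smallskip
This is the definition in \cite[2.3]{Ar3}, with the semiregular bimodule
identified with $\fu$ as in \cite[4.1.2]{Ar1}.\footnote{Our convexity and
concavity follow from conditions (U) and (D) of \cite[3.2]{Ar1}. In the
inequalities reproducing those conditions in \cite{Ar3}, the letters $p$
and $q$ are interchanged. The roles of $\fu^+$ and $\fu^-$ here are as in
\cite{Ar3}.} Put $J=P_\downarrow\ten P_\uparrow^*$. This is a concave
complex quasiisomorphic to $M$, and
$\Hom_\fu(\CC,J)=\Hom_\fu(P_\uparrow,P_\downarrow)$.

\sssn\label{model}\Lemma The terms of $J$ are injective $\fu$-modules.
The complex $\Hom_\fu(C,J)$ is acyclic for every acyclic convex complex
$C$.

\dok Each $P^j_\downarrow$ is graded free over $\fu^-$. A weight vector
of maximal height in it belongs to a homogeneous basis, and generates a
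submodule $\fu\ten_{\fb^+}\CC_\nu$ with $\fu^-$-free quotient. Repeating
this, we get an exhaustive increasing filtration of $P^j_\downarrow$
with quotients of this form. The module $P^i_\uparrow$ is projective
over $\fb^+$, hence so is its graded dual. Therefore
$$
(\fu\ten_{\fb^+}\CC_\nu)\ten (P_\uparrow^i)^*\cong
\fu\ten_{\fb^+}(\CC_\nu\ten (P_\uparrow^i)^*)
$$
is projective. So the terms of $J$ are projective, that is, injective.

Since $\Hom_\fu(C,J)$ is concave, in each weight it is the total complex
of a finite double complex. The rows $\Hom_\fu(C,J^j)$ are exact.\qed

\medskip
By the Lemma we have two contravariant cohomological functors on $\sD$,
$$
\sS(K)=H^\bullet(\Hom_\fu(K,J)),\qquad \sE(K)=\Ext_\fu(K,M).
$$
The values of $\sS$ are concave, and $\sS(\CC)=\Exts_\fu(\CC,M)$. We
also write $\Exts_\fu(K,M)$ for $\sS(K)$. A chain map to $J$ gives a
morphism to $J\simeq M$ in the derived category. This defines a natural
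transformation $\varepsilon:\sS\to\sE$.

\sssn\label{compare}\Cor If $K\in\sD$ has a bounded above projective
resolution $Q$ that is convex, then $\varepsilon:\sS(K)\to\sE(K)$ is an
isomorphism.

\dok The map $\varepsilon$ is induced by
$\Hom_\fu(K,J)\to\Hom_\fu(Q,J)$. Apply Lemma~\ref{model} to the cone of
$Q\to K$.\qed

\subsubsection{The action of $A$.} Let $a\in A$ be bihomogeneous. For a
complex or bigraded space $V$, let $V\{a\}$ (resp.\ $V\{a^{-1}\}$) be $V$
with all bidegrees raised (resp.\ lowered) by the bidegree of $a$. The
class $a$ is a morphism $\CC\{a\}\to\CC$ in $\sD$. Tensoring it with $K$
gives a morphism
$$
a:K\{a\}\map K,
$$
natural in $K$ and compatible with shifts and with products in $A$. So
$\sS$ and all the functors $\Ext_\fu(\,\cdot\,,L)$ take values in
bigraded $A$-modules, and $\varepsilon$ is $A$-linear. For $K=\CC$ these
are the usual actions by composition.

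\subsubsection{The action of $\g$.} If $M$ is a $\U$-module, one takes
for $P_\uparrow$ and $P_\downarrow$ the reduced bar resolutions relative
to the Borel subalgebras of $\U$. Then $U(\g)=\U/\!/\fu$ acts on the
complex $\Hom_\fu(\CC,J)$. This defines the $\g$-module structure on
$\sS(\CC)$ \cite[4.2]{Ar1}. We use only the following property.
\begin{itemize}
\item[$(*)$] A root vector $e\in\g_\beta$ acts by an operator of bidegree
$(0,\ell\beta)$, and $e(as)=e(a)s+a\,e(s)$ for all $a\in A$ and all
elements $s$ of the module.
\end{itemize}
To see the Leibniz rule, resolve $\CC$ by a complex $Q$ of finite
dimensional projective $\U$-modules, and compute $\sS(\CC)$ from the
direct sum total complex $\bigoplus_i\Hom_\fu(Q^i,J)$. There $A$ acts by
composition of maps, and composition is $\U$-equivariant.

\subsection{Local cohomology of the line bundle $\CL$.} Let
$x_1,\ldots,x_d\in A$ (resp.\ $y_1,\ldots,y_d\in A$) be the linear
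functions on $\g$ whose weights, before regrading, are the positive
(resp.\ negative) roots. The common zero set of the $x_i$ in $\CN$ is
$\CN\cap({\mathfrak h}\oplus\n^+)=\n^+$. That of the $x_i$ and $y_i$
together is $\{0\}$. Hence $A$ is a finite module over
$\CC[x_1,\ldots,x_d,y_1,\ldots,y_d]$. Put $x=x_1\cdots x_d$ and
$$
\Gamma_n=\bigl(\Gamma/(x_1^n,\ldots,x_d^n)\Gamma\bigr)\{x^{-n}\},
\qquad \Gamma_\infty=\varinjlim\Gamma_n,
$$
where $\Gamma_n\to\Gamma_{n+1}$ is multiplication by $x$.

\sssn\label{geom}\Lemma
\begin{itemize}
\item[(i)] The $A$-module $\Gamma$ is finitely generated and torsion free
of rank one. It is graded free over $\CC[x_1,\ldots,x_d]$.
\item[(ii)] $H^d_Z(\tN,\CL)=\Gamma_\infty$, and $H^j_Z(\tN,\CL)=0$ for
$j\ne d$.
\item[(iii)] The map $\Gamma_n\to\Gamma_\infty$ is injective, and its
image is the common kernel of $x_1^n,\ldots,x_d^n$.
\end{itemize}

\dok The first assertion holds because $\mu$ is proper and birational.
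The variety $\tN$ is smooth of dimension $2d$. The zero set $Z$ of the
$x_i$ in it is the union of the conormal bundles to the Schubert cells,
so it has dimension $d$. Hence the Koszul complex of $x_1,\ldots,x_d$
with coefficients in $\CL$, placed in degrees $-d,\ldots,0$, is exact in
negative degrees. It therefore has no hypercohomology in negative
degrees. By Theorem~\ref{known}(iii), its hypercohomology is the
cohomology of the Koszul complex of $\Gamma$. Thus
$\operatorname{Tor}_1^{\CC[x_1,\ldots,x_d]}(\CC,\Gamma)=0$. As $\Gamma$
is nonnegatively graded, it is free:
$\Gamma=V\ten\CC[x_1,\ldots,x_d]$ for a bigraded space $V$.

By Theorem~\ref{known}(iii) again, $R\mu_*\CL$ is the sheaf on $\CN$
given by $\Gamma$. So $H^\bullet_Z(\tN,\CL)$ is the cohomology of the
\v Cech complex
$$
\Gamma\map\bigoplus_i\Gamma[x_i^{-1}]\map\cdots\map\Gamma[x^{-1}].
$$
By freeness, this cohomology sits in degree $d$ and equals
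$V\ten x^{-1}\CC[x_1^{-1},\ldots,x_d^{-1}]$. Inside it, $\Gamma_n$ is the
part where all exponents are $\ge-n$. This gives (ii) and (iii).\qed

\medskip
The Lie algebra $\g$ acts on the sheaf $\CL$ by first order differential
operators, and hence on $H^d_Z(\tN,\CL)$. This geometric action satisfies
$(*)$.

\sssn\label{rigid}\Prop The geometric action is the only $\g$-action on
$\Gamma_\infty$ that satisfies $(*)$.

\dok Take two such actions and a root vector $e\in\g_\beta$. The
difference $\varphi$ of the two operators by which $e$ acts is
$A$-linear, of bidegree $(0,\ell\beta)$. By Lemma~\ref{geom}(iii) it
preserves each $\Gamma_n$. It thus gives an endomorphism $\varphi_n$ of
$\Gamma/(x_1^n,\ldots,x_d^n)\Gamma$ of the same bidegree.

Let $n$ be so large that $\Gamma$ has a presentation with generators and
relations in degrees $<2n$. In these degrees the projection
$\Gamma\to\Gamma/(x_1^n,\ldots,x_d^n)\Gamma$ is bijective. So $\varphi_n$
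lifts to an $A$-linear endomorphism $\psi$ of $\Gamma$ of bidegree
$(0,\ell\beta)$. Since $\Gamma$ is torsion free of rank one, $\psi$ is
either injective or zero. It is not injective, because it preserves the
finite dimensional component of $\Gamma$ of each degree and shifts
weights by $\ell\beta\ne0$. Hence $\varphi_n=0$ for all large $n$, and
$\varphi=0$. The root vectors generate $\g$, so the actions agree.\qed

\section{The construction of the Koszul complexes.}

\subsection{Iterated cones.} For $n\ge1$ set $K_{0,n}=\CC$. Define
$K_{i,n}\in\sD$ for $i=1,\ldots,d$ by the distinguished triangles
$$
K_{i-1,n}\{x_i^n\}\xrightarrow{\ x_i^n\ }K_{i-1,n}\map K_{i,n}\map
K_{i-1,n}\{x_i^n\}[1].
$$
Next define $t_i:K_{i,n+1}\to K_{i,n}$ by induction, starting from
$t_0=\mathrm{id}$. By naturality of $x_i$, the pair
$(x_it_{i-1},t_{i-1})$ commutes with the first arrows of the triangles
for $n+1$ and $n$. Choose $t_i$ so that $(x_it_{i-1},t_{i-1},t_i)$ is a
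morphism of triangles. The objects $K_n:=K_{d,n}$ then form an inverse
system, with compatible morphisms $\CC\to K_n$.

Let $\sT$ be $\sS$ or one of the functors $\Ext_\fu(\,\cdot\,,L)$. The
triangles give exact sequences of bigraded $A$-modules
\begin{equation}\label{ses}
0\map\Coker(x_i^n)\{x_i^{-n}\}[-1]\map\sT(K_{i,n})\map\Ker(x_i^n)\map0,
\end{equation}
where the kernel and cokernel are those of $x_i^n$ acting on
$\sT(K_{i-1,n})$. On the left hand terms, $\sT(t_i)$ induces
$x_i\,\sT(t_{i-1})$. Each of the three propositions below is an
application of \eqref{ses}. In the first two, $M\in\umod$ is arbitrary.

\subsection{Semiinfinite cohomology as a limit.}

\sssn\label{step1}\Prop The map $\varinjlim\sS(K_n)\to\sS(\CC)$ is an
isomorphism.

\dok As $\sS(\CC)$ is concave, its heights are at most some $c$. The
class $x_i^n$ has height at least $n\ell$. Suppose that the heights of
$\sS(K_{i-1,n})$ are at most $c$. Then the left hand term of \eqref{ses}
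has heights at most $c-n\ell$, and $x_i^n$ kills all elements of
$\sS(K_{i-1,n})$ of height $>c-n\ell$. So $\sS(K_{i,n})$ also has heights
at most $c$, and it maps isomorphically to $\sS(K_{i-1,n})$ in heights
$>c-n\ell$. By induction on $i$, the map $\sS(K_n)\to\sS(\CC)$ is
bijective in heights $>c-n\ell$. Now let $n\to\infty$.\qed

\sssn\label{step2}\Prop The map $\varepsilon:\sS(K_n)\to\sE(K_n)$ is an
isomorphism for every $n$.

\dok Let $L$ be a simple module. By Theorem~\ref{known}(ii), \eqref{ses}
and induction on $i$, the $A$-module $\Ext_\fu(K_{i,n},L)$ is finitely
generated and is killed by a power of each of $x_1,\ldots,x_i$. Hence
$\Ext_\fu(K_n,L)$ is finitely generated over $\CC[y_1,\ldots,y_d]$. The
$y_j$ have negative height, so $\Ext_\fu(K_n,L)$ is concave.

Let $Q$ be a minimal projective resolution of $K_n$, so that
$\Hom_\fu(Q,L)$ has zero differential and equals $\Ext_\fu(K_n,L)$.
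Decompose the terms of $Q$ into indecomposables. Each summand isomorphic
to the projective cover of $L$ with weights raised by $\nu\in\ell X$
contributes a basis vector of weight $-\nu$ to $\Hom_\fu(Q,L)$. By
concavity, for every $c$ only finitely many of these summands have
$\hgt\nu\le c$. There are finitely many $L$ up to shift, so $Q$ is
convex. Corollary~\ref{compare} applies.\qed

\subsection{Semiinfinite cohomology of contragradient Weyl modules.}
Now let $M=\D W(\ell\lambda)$, so that $\sE(\CC)=\Gamma$ by
Theorem~\ref{known}(iv).

\sssn\label{step3}\Prop The direct systems of bigraded $A$-modules
$\sE(K_n)$ and $\Gamma_n[-d]$ are isomorphic.

\dok We show by induction on $i$ that
$$
\sE(K_{i,n})=\bigl(\Gamma/(x_1^n,\ldots,x_i^n)\Gamma\bigr)
\{(x_1\cdots x_i)^{-n}\}[-i],
$$
and that $\sE(t_i)$ is multiplication by $x_1\cdots x_i$. This is clear
for $i=0$. By Lemma~\ref{geom}(i), the element $x_i^n$ acts injectively
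on $\Gamma/(x_1^n,\ldots,x_{i-1}^n)\Gamma$. So the right hand term of
\eqref{ses} vanishes, and the left hand term gives both claims.\qed

\medskip
We can now prove the theorem stated in the introduction.

\sssn\label{main}\Theorem There is an isomorphism of bigraded $A$-modules
$$
\Exts_\fu(\CC,\D W(\ell\lambda))\cong
H^d_{\mu^{-1}(\n^+)}(\tN,p^*\CL(\lambda))[-d]
$$
that commutes with the action of $\g$.

\dok Propositions \ref{step1}, \ref{step2}, \ref{step3} and
Lemma~\ref{geom}(ii) give, in this order, isomorphisms of bigraded
$A$-modules
$$
\sS(\CC)\cong\varinjlim\sS(K_n)\cong\varinjlim\sE(K_n)\cong
\Gamma_\infty[-d]\cong H^d_Z(\tN,\CL)[-d].
$$
Transport the $\g$-action on $\sS(\CC)$ along them. The resulting action
satisfies $(*)$, so by Proposition~\ref{rigid} it is the geometric
one.\qed

\section{Further results.}

\subsection{Other coefficient modules.} The identification of the
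$A$-module structures used only one property of $\D W(\ell\lambda)$,
namely the freeness in Lemma~\ref{geom}(i). The same argument therefore
proves the following statement.

\sssn\Theorem Let $M\in\umod$ be such that $\Ext_\fu(\CC,M)$ is graded
free over $\CC[x_1,\ldots,x_d]$. Regard it as a coherent sheaf on $\CN$.
Then, as bigraded $A$-modules,
$$
\Exts_\fu(\CC,M)\cong
H^d_{\n^+}\bigl(\CN,\Ext_\fu(\CC,M)\bigr)[-d].\qed
$$

\subsection{Characters.} Let $t$ record the cohomological degree, and let
$2\rho$ be the sum of the positive roots. Theorem~\ref{main} and the
description of $\Gamma_\infty$ in the proof of Lemma~\ref{geom} give
$$
\ch\Exts_\fu(\CC,\D W(\ell\lambda))=
\frac{t^{-d}e^{-2\ell\rho}\,
\ch\bigl(\Gamma/(x_1,\ldots,x_d)\Gamma\bigr)}
{\prod_{\alpha\in R^+}(1-t^{-2}e^{-\ell\alpha})}.
$$
For $\lambda=0$, Kostant's description \cite{K} of $\CN$ as a complete
intersection shows that
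$$
\ch\bigl(A/(x_1,\ldots,x_d)\bigr)=
\frac{\sum_{w\in W}t^{2l(w)}}
{\prod_{\alpha\in R^+}(1-t^2e^{-\ell\alpha})},
$$
where $W$ is the Weyl group and $l$ is its length function. We recover
the character formula of \cite[3.2]{Ar2}, with the same shifts in degree
and in weight.

\end{document}
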